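\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\tilde\varepsilon}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Many solitary waves for the FDKP equation]{Arbitrarily many solitary waves for the full-dispersion Kadomtsev--Petviashvili equation with weak surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The full-dispersion Kadomtsev--Petviashvili (FDKP) equation with Bond number $0<\beta<\frac13$ is known to have a fully localised solitary wave at each speed slightly below the minimum $c_0$ of the linear phase speed. We prove, for every such $\beta$, that the number of geometrically distinct solitary waves tends to infinity as the speed increases to $c_0$, and that the limiting Davey--Stewartson (DS) type equation has infinitely many solitary waves.

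No explicit or nondegenerate solution is required. A logarithmic singularity in the mean-flow interaction produces min-max levels exponentially close to multiples of the ground-state level, and finitely many critical values cannot generate all of them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The FDKP equation $u_t+m(\D)u_x+2uu_x=0$, in which $\D=-\ii(\partial_x,\partial_y)$ and
\[
m(k)=c(|k|)\Big(1+\frac{2k_2^2}{k_1^2}\Big)^{\frac12},\qquad
c(\omega)=\Big((1+\beta\omega^2)\frac{\tanh\omega}{\omega}\Big)^{\frac12},
\]
is a model for three-dimensional gravity-capillary waves due to Lannes \cite{La}. By a \emph{solitary wave} of speed $c$ we mean a nonzero real solution of
\begin{equation}\label{fdkp}
-cu+m(\D)u+u^2=0
\end{equation}
such that $u$ and $\partial_x^{-1}\partial_yu$ lie in $H^s(\R^2)$ for every $s$. Two waves are \emph{geometrically distinct} if they are not related by translations and reflections in the coordinate axes.

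Throughout we fix $\beta\in(0,\frac13)$. The function $c(\omega)$ then attains its minimum $c_0\in(0,1)$ at a single point $\omega_0>0$, and $c''(\omega_0)>0$ (see \cite{BGW18,EGN}). Put
\[
\omega_1=\Big(\frac{2c_0}{c''(\omega_0)}\Big)^{\frac12},\qquad
\gamma=2\big(c(2\omega_0)-c_0\big),\qquad z=(X,Y)=(\eps\omega_1x,\eps\omega_0y).
\]
For $c=c_0(1-\eps^2)$ the ansatz $u\approx-\sqrt{c_0\gamma}\,\eps\re(\zeta(z)\ee^{\ii\omega_0x})$ leads to the DS type equation
\begin{equation}\label{ds}
-\Delta\zeta+\zeta=\zeta\,L|\zeta|^2,\qquad
L(\xi)=1+\gamma\bigg(\Big(1+\frac{2\omega_0^2\xi_2^2}{\omega_1^2\xi_1^2}\Big)^{\frac12}-c_0\bigg)^{-1},
\end{equation}
where $L$ acts as a Fourier multiplier. Its solutions in $H^1=H^1(\R^2,\mathbb C)$ are the critical points of
\[
\T_0(\zeta)=\tfrac12\|\zeta\|^2-\Sq(\zeta),\qquad \Sq(\zeta)=\tfrac14\langle L|\zeta|^2,|\zeta|^2\rangle .
\]
Here $\|\cdot\|$ is the $H^1$ norm and $\langle\cdot,\cdot\rangle$ is the real $L^2$ inner product.

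Ehrnstr\"om, Groves \& Nilsson \cite{EGN}, developing a method of Buffoni, Groves \& Wahl\'en \cite{BGW18}, proved that \eqref{fdkp} has a solitary wave for each small $\eps$, and that its envelope approaches a ground state of \eqref{ds} along subsequences. Ground states of DS equations had been found earlier by Cipolatti \cite{Ci} and Papanicolaou \emph{et al.} \cite{PSSW}.

Multiplicity results are available when more is known about the limiting equation. For $\beta>\frac13$ it is the integrable KP-I equation, and Ehrnstr\"om \& Groves \cite{EG25} improved their existence theorem \cite{EG18} by perturbing each nondegenerate member of its explicit family of symmetric lumps. For water waves of infinite depth it is the cubic Schr\"odinger equation, whose nondegenerate ground state yields two families of waves \cite{BGW22}. Equation \eqref{ds} has no known explicit solitary waves, and it has no rotational symmetry with which to restore compactness. We are not aware of an earlier multiplicity theorem for it, or for \eqref{fdkp} at a given speed with $\beta<\frac13$. Here we obtain a counterpart of \cite{EG25} for the whole range of weak surface tension.

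\subsection{Methodology}
Let $\tau$ be the ground-state level of $\T_0$. Distant ground states interact through a potential $W$ which is homogeneous of degree $-2$, negative near the $Y$-axis, and tends logarithmically to $+\infty$ at the $X$-axis. We place $N$ ground states along an arch of length $\lambda$ whose two feet have the same ordinate. Heuristically, neighbours contribute $-N^3\lambda^{-2}$ to the energy and the feet contribute $\lambda^{-2}\log\lambda$. There should therefore be an energy barrier at $\log\lambda\approx N^3$.

In Section \ref{sec:exist} we prove that such a barrier exists: there is a Palais--Smale sequence at a level $e_N$ with
\[
\tfrac12\ee^{-2N^4}\le e_N-N\tau\le2\ee^{-N}.
\]
The main difficulty is to keep the interaction negative while arbitrary parts of the arch collapse, and this is resolved in Section \ref{sec:arch}. We do not prove that the Palais--Smale sequence converges. Its level is however a sum of $O(N)$ critical values, and in Section \ref{sec:mult} we show that finitely many numbers cannot have sums of this kind for all large $N$. The argument is stable under perturbations, so it passes to \eqref{fdkp} by a version of the reduction in \cite{EGN}.

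Several ideas are borrowed. The use of far-apart ground states in a min-max scheme goes back to S\'er\'e \cite{Se} and Coti Zelati \& Rabinowitz \cite{CR}, and min-max arguments for singular particle energies appear in del Pino, Kowalczyk \& Musso \cite{DKM}. Marques \& Neves \cite{MN} obtained infinitely many minimal hypersurfaces from the fact that min-max levels are integer combinations of critical values. Our arithmetic step is an elementary relative of Nesterenko's criterion \cite{Ne}.

\begin{theorem}\label{main}
Let $0<\beta<\frac13$.
\begin{itemize}
\item[(i)] {\bf (The DS equation.)} The functional $\T_0$ has infinitely many critical values.
\item[(ii)] {\bf (The FDKP equation.)} For every $J\in\mathbb N$ there is $\eps_J>0$ such that, for each $\eps\in(0,\eps_J)$, equation \eqref{fdkp} has $J$ geometrically distinct solitary waves $u^1,\dots,u^J$ of speed $c_0(1-\eps^2)$.
\item[(iii)] {\bf (Asymptotics.)} With constants depending only on $\beta$ and $J$, these waves satisfy
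\begin{equation}\label{asym}
|u^j|_{L^\infty}\lesssim\eps|\log\eps|^{\frac12},\quad
\big|u^j+\sqrt{c_0\gamma}\,\eps\re(\zeta^j\ee^{\ii\omega_0x})\big|_{L^2(\dd x\,\dd y)}\lesssim\eps^{\frac1{10}},
\end{equation}
where $\|\zeta^j\|\lesssim1$ and $|\dd\T_0[\zeta^j]|_{H^{-1}}\lesssim\eps^{1/10}$. Moreover $\T_0(\zeta^j)\gtrsim1$, and $|\T_0(\zeta^i)-\T_0(\zeta^j)|\gtrsim1$ for $i\ne j$.
\end{itemize}
\end{theorem}

As in \cite{EG25}, the threshold $\eps_J$ depends on $J$. We have not proved that \eqref{fdkp} has infinitely many solitary waves at one speed, because the reduction applies only to bounded sets of envelopes. Nor does the proof show that the waves themselves are arches.

\section{The DS functional}

We first record how compactness can fail.

\begin{lemma}\label{profile}
Every bounded sequence in $H^1$ has a subsequence $\{\zeta_l\}$ for which there are weak limits $\phi^1,\phi^2,\dots$ of translates of $\zeta_l$ with
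\[
\sum_j\|\phi^j\|^2\le\limsup_{l\to\infty}\|\zeta_l\|^2,\qquad \lim_{l\to\infty}\Sq(\zeta_l)=\sum_j\Sq(\phi^j).
\]
\end{lemma}

\begin{proof}
The profile decomposition (G\'erard \cite{Ge}, Hmidi \& Keraani \cite{HK}) provides mutually diverging sequences $z^j_l$ such that $\zeta_l(\cdot+z_l^j)\rightharpoonup\phi^j$, the first assertion holds, and
\[
\lim_{k\to\infty}\limsup_{l\to\infty}\Big|\zeta_l-\sum_{j\le k}\phi^j(\cdot-z^j_l)\Big|_{L^4}=0.
\]
Since $L$ is bounded, $\Sq$ is uniformly continuous on bounded subsets of $L^4$. Products of different translated profiles tend to zero in $L^2$, and $\langle L\rho,\rho'(\cdot-z)\rangle\to0$ as $|z|\to\infty$ for $\rho,\rho'\in L^2$. This gives the second assertion.
\end{proof}

Let $\tau>0$ be the largest number such that
\begin{equation}\label{gn}
\Sq(\zeta)\le\|\zeta\|^4/(16\tau),\qquad\zeta\in H^1,
\end{equation}
and let $\mu_\zeta$ be the measure with density $|\nabla\zeta|^2+|\zeta|^2$.

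\begin{corollary}\label{ground}
There is a solution $Q$ of \eqref{ds} with $\|Q\|^2=4\tau$ and $\Sq(Q)=\tau$ such that $\mu_Q(\{|z|>r\})$ decays exponentially. For each $\eta>0$ there are $R,\eta_1>0$ such that
\[
\|\zeta\|^2\le4\tau+\eta_1,\ \ \Sq(\zeta)\ge\tau-\eta_1\quad\Longrightarrow\quad\sup_z\mu_\zeta(B_R(z))>4\tau-\eta .
\]
\end{corollary}

\begin{proof}
If $\limsup\|\zeta_l\|^2\le4\tau$ and $\liminf\Sq(\zeta_l)\ge\tau$, then $\sum\|\phi^j\|^4\ge16\tau^2$ by \eqref{gn}. There is thus exactly one nonzero profile, and a subsequence of translates converges strongly to it. This proves the implication by contradiction. It also yields an optimiser $Q$ of \eqref{gn} with $\|Q\|^2=4\tau$, which solves \eqref{ds}. By elliptic regularity $Q$ and $L|Q|^2$ lie in $H^2$. The potential $L|Q|^2$ therefore vanishes at infinity, and the usual Agmon estimate gives the decay.
\end{proof}

The kernel of $L$ is a superposition of rescaled copies of
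\[
f(X,Y)=\frac{X^2-Y^2}{(X^2+Y^2)^2}.
\]

\begin{lemma}\label{kernel}
There is a finite positive measure $\nu$, supported in an interval $[b_*,\infty)$ with $b_*>0$ and with density comparable to $b^{-3}$ for large $b$, such that $W(X,Y)=\int f(X/b,Y)\,\dd\nu(b)$ satisfies
\[
-\tfrac12\langle L\rho,\rho'\rangle=\iint W(z-z')\rho(z)\rho'(z')\,\dd z\,\dd z'
\]
for all real $\rho,\rho'\in L^1\cap L^2$ with supports at positive distance. Furthermore
\begin{gather}
|W|\lesssim|z|^{-2}(1+\log_+|X/Y|),\qquad |W|+|Y||\nabla W|\lesssim Y^{-2},\label{Wup}\\
W\ge X^{-2}\big(C^{-1}\log_+|X/Y|-C\big).\label{Wlow}
\end{gather}
\end{lemma}

\begin{proof}
As a function of $t^2$, the expression $(\sqrt{1+t^2}-c_0)^{-1}$ has a simple pole at $c_0^2-1$ and a cut along $(-\infty,-1]$. Cauchy's formula gives
\[
\frac1{\sqrt{1+t^2}-c_0}=\frac{2c_0}{t^2+1-c_0^2}+\frac2\pi\int_1^\infty\frac{b\sqrt{b^2-1}}{b^2-1+c_0^2}\,\frac{\dd b}{t^2+b^2}.
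\]
After rescaling $b$, this represents $L-1$ as the integral of $\xi_1^2/(b^2\xi_1^2+\xi_2^2)$ against a positive measure whose density has a positive limit at infinity. Away from the origin the latter multiplier has the kernel
\[
\frac1{4\pi b}\partial_X^2\log(X^2/b^2+Y^2)=-\frac1{2\pi b^3}f(X/b,Y).
\]
The bounds \eqref{Wup} follow by integrating $|f|\le|z|^{-2}$ and $|\nabla f|\lesssim|z|^{-3}$. The first majorant is square integrable away from the origin, which justifies the use of Fubini's theorem.

Finally, $f(X/b,Y)$ is negative only for $b>|X/Y|$, where it is at least $-Y^{-2}$, and this set has measure $O(Y^2/X^2)$. Since $f(X/b,Y)\gtrsim b^2/X^2$ for $b\le\frac12|X/Y|$, we obtain \eqref{Wlow}.
\end{proof}

\section{Variational reduction}

The next result is a variant of the reduction in \cite[\S3]{EGN}, from which we take the frequency splitting and the normalising multiplier $P$. We give a proof because we need the derivative of the remainder in all directions.

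\begin{proposition}\label{red}
Fix $M>0$. For all small $\eps$ there is a smooth functional $\Sq_\eps$ on $\{\|\zeta\|<M\}$, with $\Sq_\eps(0)=0$, which has the following properties.
\begin{itemize}
\item[(i)] $|\dd\Sq_\eps[\zeta]-\dd\Sq[\zeta]|_{H^{-1}}\lesssim\eps^{1/10}\|\zeta\|^3$.
\item[(ii)] The map $\dd\Sq_\eps$ is weakly sequentially continuous. The functional $\Sq_\eps$ is invariant under each translation combined with multiplication by a suitable unimodular constant.
\item[(iii)] Each nonzero critical point $\zeta$ of $\T_\eps=\frac12\|\cdot\|^2-\Sq_\eps$ yields a solitary wave of speed $c_0(1-\eps^2)$ satisfying \eqref{asym}. Critical points with different values of $\Sq$ yield geometrically distinct waves.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\varrho=\eps^{1/10}$, $\te=\frac12\sqrt{c_0\gamma}\,\eps$ and $K=(m-c)^{-1}$. With $u=-\te v$, equation \eqref{fdkp} reads $v=\te Kv^2$. All norms are taken in the variables $(X,Y)$.

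Let $B_\pm$ be the discs of radius $\varrho$ about $k=\pm(\omega_0,0)$. Let $K_2$ vanish on $B_+\cup B_-$ and equal $K$ elsewhere, so that $0\le K_2\lesssim\varrho^{-2}$. Define
\[
P(\xi)=1_{B_+}(k)\big(c_0\eps^2(1+|\xi|^2)K(k)\big)^{\frac12},\qquad k=(\omega_0+\eps\omega_1\xi_1,\eps\omega_0\xi_2).
\]
Taylor's theorem shows that $P=1+O(\varrho)$ on its support, which is an ellipse with axes comparable to $\varrho/\eps$. Hence $P-1$ has norm $O(\varrho)$ as a map $H^1\to H^{1/2}\subset L^4$, and by duality as a map $L^{4/3}\to H^{-1}$.

Set $\phi=P\zeta$ and $v_1=2\re(\ee^{\ii\omega_0x}\phi)$. In the Banach algebra $\mathcal A=\{v:\hat v\in L^1\cap L^2\}$ the Cauchy--Schwarz inequality gives
\[
|v_1|_{\mathcal A}\lesssim|\log\eps|^{1/2}\|\zeta\|\lesssim\varrho^{-1/2}\|\zeta\|.
\]
By the contraction principle the equation
\begin{equation}\label{v2}
v_2=K_2(v_1+\te v_2)^2
\end{equation}
has a real solution with $|v_2|_{\mathcal A}\lesssim\varrho^{-3}\|\zeta\|^2$. The map $v_1\mapsto v_2$ is smooth and commutes with translations. Since $\hat v_1$ has compact support, all derivatives of $v_2$ therefore lie in $\mathcal A$, and $v_2$ is bounded in $H^1$ for fixed $\eps$. Put $v=v_1+\te v_2$ and
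\[
\Sq_\eps(\zeta)=\frac\gamma8\int\big(\tfrac12v_2v^2-\te v_1v_2^2-\tfrac23\te^2v_2^3\big)\,\dd z .
\]
The variation of $\frac12\int v_2v^2=\frac12\langle K_2v^2,v^2\rangle$ is $2\int v_2v\dot v$, so the terms containing $\dot v_2$ cancel. As $\widehat{v_1^2}$ vanishes on $B_+$, we find that
\begin{equation}\label{grad}
\dd\Sq_\eps[\zeta]=\frac\gamma4P\big[\ee^{-\ii\omega_0x}(2v_1v_2+\te v_2^2)\big]=\frac{\gamma}{4\te}P\big[\ee^{-\ii\omega_0x}v^2\big].
\end{equation}

(i) Replacing $2v_1v_2+\te v_2^2$ by $2v_1K_2v_1^2$ causes an error $O(\eps\varrho^{-6}\|\zeta\|^3)$ in $L^2$. By inspection of the Fourier supports, what remains is
\[
P\big[\gamma\phi K|\phi|^2+\tfrac\gamma2\bar\phi\,\ee^{-2\ii\omega_0x}K(\ee^{2\ii\omega_0x}\phi^2)\big].
\]
We have $\gamma K=L-1+O(\varrho)$ for $|k|\le2\varrho$, uniformly in the direction of $k$, and $\frac\gamma2K=1+O(\varrho)$ for $|k-(2\omega_0,0)|\le2\varrho$. H\"older's inequality and the bounds for $P-1$ now give (i).

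(ii) Suppose that $\zeta_l\rightharpoonup\zeta$. The corresponding functions $v_1,v_2$ are bounded in $H^1\cap L^\infty$, so along subsequences they converge weakly and in $L^2_{\rm loc}$. The limit solves \eqref{v2}. It is the solution constructed above, because the right-hand side of \eqref{v2} is an $L^2$-contraction on functions with $|v_2|_{L^\infty}\lesssim\varrho^{-3}$. We may thus pass to the limit in \eqref{grad}. The invariance is that under translations of $v_1$.

(iii) A critical point satisfies
\begin{equation}\label{recover}
\zeta=\frac\gamma{4\te}(1-\Delta)^{-1}P\big[\ee^{-\ii\omega_0x}v^2\big].
\end{equation}
Applying $P$ gives $v_1=\te(K-K_2)v^2$, whence $v=\te Kv^2$. Because $K\lesssim_\eps|k_1|/|k|$, the function $u=-\te v$ is a solitary wave. The bounds for $v_1$, $v_2$ and $P-1$ give \eqref{asym}. Finally, $P$ is real and even in $\xi_2$. By \eqref{recover}, translating or reflecting $u$ therefore has the same effect on $|\zeta|$, and this leaves $\Sq(\zeta)$ unchanged.
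\end{proof}

\section{Arches}\label{sec:arch}

Let $n\ge4$ and $T>0$. Given positive numbers $w_0,\dots,w_n$, define the \emph{gaps} $g_l=T\min(w_{l-1},w_l)$ for $1\le l\le n$, with $g_0=g_{n+1}=0$, and the points
\begin{equation}\label{arch}
p_0=0,\qquad p_l=p_{l-1}+\big((-1)^ls_l,-g_l\big),\qquad s_l=w_0+\dots+w_{l-1},
\end{equation}
for $1\le l\le n+1$. The points descend alternately along the left and right legs of an arch. The differences between consecutive abscissae are the numbers $w_j$. The outermost points $p_n$ and $p_{n+1}$, the \emph{feet}, have the same ordinate. We write $w_*=\min w_j$, and $\sum'$ for a sum over all pairs $i<l$ except $(n,n+1)$.

\begin{proposition}\label{neg}
There are $T\ge1$ and $\kappa_0>0$ such that, for all large $n$ and all positive $w_0,\dots,w_n$,
\[
{\sum}'\,W(p_i-p_l)\le-\kappa_0w_*^{-2}.
\]
\end{proposition}

We first prove a corresponding estimate for $f$. Write $f(X,Y)=Y^{-2}\varphi(|X/Y|)$ and set
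\[
\varphi(t)=\frac{t^2-1}{(t^2+1)^2},\quad
\sigma(t)=\frac18-\varphi(t)=\frac18\Big(\frac{t^2-3}{t^2+1}\Big)^2,\quad
\delta(s,g)=\frac{\sigma(s/g)}{g^2}.
\]
The function $\varphi$ increases on $[0,\sqrt3]$, the function $\sigma$ increases on $[\sqrt3,\infty)$, and $\varphi(t)\le\min(\frac18,\frac{t-1}2)$ for $t\ge0$. The first of the next two lemmata controls distant pairs and the second controls close ones.

\begin{lemma}\label{step}
There are positive numbers $\theta_2,\theta_3,\dots$ with sum $\frac{13}{54}$ such that
\[
f(X,Y)+\frac{k+1}{8Y^2}-\frac{k}{8(Y-g)^2}\le\theta_k\,\delta(s,g)
\]
whenever $k\ge2$, $0<g<Y$ and $|X|\le s$.
\end{lemma}

\begin{proof}
Put $r=g/Y$ and $t=r/(1-r)$. The left-hand side is at most
\[
\frac{\min(2,4s/Y-3)-2kt}{8Y^2},
\]
and we may assume that this is positive. Then $t<1/k$ and
\[
\frac sg>\frac{(3+2kt)(1+t)}{4t}\ge\frac54(k+1),
\]
since the middle expression decreases on $(0,1/k]$. Thus $\sigma(s/g)>\frac1{15}$ if $k=2$, and $\sigma(s/g)>\frac1{12}$ if $k\ge3$. As $r<1/(k+1)$, the left-hand side is at most
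\[
\frac{1-kt}{4Y^2}=\frac{r^2(1-(k+1)r)}{4(1-r)g^2}\le\frac1{27k(k+1)g^2}.
\]
We may therefore take $\theta_2=\frac5{54}$ and $\theta_k=\frac4{9k(k+1)}$ for $k\ge3$.
\end{proof}

\begin{lemma}\label{wide}
Let $g,g'>0$, $g'\le h\le2g'$ and $s,w\ge0$. Put $\ell=\frac1{16}$ if $g\ge0.4g'$, and $\ell=\frac1{32}$ otherwise. Then
\begin{multline*}
f(w,g+g')+f(s,g+h)+\frac1{4(g+h)^2}+\Big(\frac1{8g'^2}-\frac1{2h^2}\Big)\\
\le\frac\ell{(g+g')^2}+\frac34\big(\delta(s,g)+\delta(s+w,g')\big).
\end{multline*}
\end{lemma}

\begin{proof}
By scaling, let $g'=1$. Since $\partial_Yf\ge-\frac12Y^{-3}$ for $Y>0$, the left-hand side increases with $h$, and we may take $h=2$. Put $t=s/(g+2)$, $v=w/(g+1)$ and $\kappa=(g+2)^2/(g+1)^2\in(1,4)$. After multiplication by $(g+2)^2$ the claim reads $\mathsf L\le\mathsf R$, where
\begin{gather*}
\mathsf L=\kappa(\varphi(v)-\ell)+\varphi(t)+\tfrac14,\qquad\mathsf R=\tfrac34(R_1+R_2),\\
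R_1=(1+2/g)^2\sigma\big((1+2/g)t\big),\qquad R_2=(g+2)^2\sigma\big((g+2)t+(g+1)v\big).
\end{gather*}
We replace $\sigma$ by zero on $[0,\sqrt3]$, which only decreases $\mathsf R$. Then $R_1$ and $R_2$ are nondecreasing in $t$ and $v$, while $R_1$ is nonincreasing and $R_2$ is nondecreasing in $g$.

If $g<0.4$, then $\mathsf L\le\frac58+\varphi(t)$ and $\mathsf R\ge27\sigma(6t)$. Hence $\mathsf L<0$ for $t\le0.39$. For $0.39<t\le0.68$ we have $\mathsf L\le\frac38<0.49\le\mathsf R$, and for $t>0.68$ we have $\mathsf L\le\frac34<2\le\mathsf R$.

If $g\ge0.4$, then $\kappa/16<0.184$. Note that
\begin{gather*}
\varphi(0.5)=-0.48,\qquad\varphi(0.6)<-0.34,\qquad\varphi(0.68)<-\tfrac14,\\
\varphi(0.9)<-0.057,\qquad\varphi(1.15)<\tfrac1{16}.
\end{gather*}
It follows that $\mathsf L\le0$ if $v\le0.6$, if $t\le0.5$, or if both $v\le1.15$ and $t\le0.68$. The remaining cases are as follows.
\[
\begin{array}{c|c|c|c|c|c}
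&&&\multicolumn{3}{c}{\text{lower bound for }\mathsf R\text{ when }g\in}\\
v&t&\mathsf L\le&[0.4,0.7]&[0.7,1]&[1,\infty)\\\hline
(0.6,1.15]&(0.68,0.9]&0.2&0.33&0.25&0.35\\
(0.6,1.15]&(0.9,\infty)&0.38&0.66&0.55&0.47\\
(1.15,\infty)&(0.5,0.68]&0.184&0.19&0.30&0.46\\
(1.15,\infty)&(0.68,0.9]&0.38&0.56&0.41&0.53\\
(1.15,\infty)&(0.9,\infty)&0.56&0.96&0.66&0.60
\end{array}
\]
Each lower bound is obtained by giving $t$ and $v$ their least values, evaluating $R_2$ at the left end of the $g$-interval, and evaluating $R_1$ at its right end (or omitting it in the last column).
\end{proof}

Returning to \eqref{arch}, write $f_{il}=f(p_i-p_l)$, $Y_{il}=g_{i+1}+\dots+g_l$ and $\delta_l=\delta(s_l,g_l)$.

\begin{lemma}\label{fsum}
Suppose that the $w_j$ are distinct and that $T$ exceeds an absolute constant. If $w_n<w_{n-1}$, then
\[
{\sum}'f_{il}\le\sum_{l=1}^n\Big(-\frac{\delta_l}{108}+\frac C{Tg_l^2}\Big)
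\]
with an absolute constant $C$. If $w_n>w_{n-1}$, the same holds with the term $l=n$ on the right replaced by $f_{n-1,n}+f_{n-2,n+1}$.
\end{lemma}

\begin{proof}
Let \emph{link} $j$ join $p_{j-1}$ to $p_{j+1}$ for $1\le j\le n$, and let link $0$ join $p_0$ to $p_1$. Link $j$ has width $w_j$ and height $h_j=g_j+g_{j+1}$. Call it \emph{wide} if $w_j$ exceeds each of $w_{j\pm1}$ that is defined, and \emph{narrow} otherwise. No two wide links have consecutive indices.

A narrow link satisfies $w_j\le h_j/T$. Disregarding its width in a term $f_{il}$ with $Y_{il}\ge h_j$ therefore costs $O(T^{-1}h_j^{-2})$. We do this a bounded number of times for each link and omit these errors below. They are covered by the terms $C/(Tg_l^2)$; note that $g_n\ge g_{n-1}$ if $w_n>w_{n-1}$.

\emph{Gaps and narrow links.} We have $f_{l-1,l}=\frac18g_l^{-2}-\delta_l$. A narrow link $j\ge1$ contributes $f_{j-1,j+1}=-h_j^{-2}$, and we assign half of this to each of the gaps $j$ and $j+1$. Gap $l\le n$ is shared by links $l-1$ and $l$. The one of smaller width, say link $j$, is narrow, and $g_l=Tw_j\ge h_j/2$. If $j\ge1$, its half leaves the \emph{balance} $\frac18g_l^{-2}-\frac12h_j^{-2}\le0$. The terms $-\delta_l$ remain at our disposal.

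\emph{Distant pairs.} The horizontal distance between $p_i$ and $p_l$ is at most $s_l$ for $i<l$. Summing Lemma \ref{step} with $k=l-i-2$ gives
\begin{equation}\label{tail}
\sum_{l>m}f_{il}\le\frac{m-i-1}{8Y_{im}^2}+\sum_{l=m+1}^{n-1}\theta_{l-i-2}\,\delta_l,\qquad i+3\le m\le n+1 .
\end{equation}
Here the terms $l=n,n+1$ are absorbed by the last telescoping term, whose numerator is at least $2$. We use \eqref{tail} at most once for each $i$, at a total cost of at most $\frac{13}{54}\sum_{l=4}^{n-1}\delta_l$. It remains to treat its first term and the pairs with $l\le m$.

\emph{Two narrow links $j$ and $j+1$, with $1\le j\le n-1$.} Take $i=j-1$ and $m=j+2$. The remaining contribution of $p_i$ is
\[
f_{im}+\tfrac14Y_{im}^{-2}\le\tfrac38Y_{im}^{-2}.
\]
Since $Y_{im}\ge\max(h_j,h_{j+1})$, this is cancelled by the unused second half assigned to gap $j+1$.

\emph{A wide link $j$, with $1\le j\le n-1$.} Links $j\pm1$ are narrow, $g_{j-1}\le g_j$ and $g_{j+2}\le g_{j+1}$. Take $m=j+2$ for both $i=j-1$ and $i=j-2$. Apply Lemma \ref{wide} with
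\[
(g,g',h,s,w)=(g_j,g_{j+1},h_{j+1},s_j,w_j).
\]
It shows that the remaining contribution of $p_{j-1}$, together with the balance of gap $j+1$, is at most $\ell h_j^{-2}+\frac34(\delta_j+\delta_{j+1})$. If $j\ge2$, the remaining contribution of $p_{j-2}$ is
\[
f_{j-2,j+1}+f_{j-2,j+2}+\frac3{8Y_{j-2,j+2}^2}\le\frac1{8Y_{j-2,j+1}^2}-\frac5{8Y_{j-2,j+2}^2}\le-\frac\ell{h_j^2}.
\]
Indeed $Y_{j-2,j+2}\le2h_j$, and $(Y_{j-2,j+2}/Y_{j-2,j+1})^2\le(1+g_{j+1}/h_j)^2$. The last quantity is at most $4$, and at most $3$ if $g_j\ge0.4g_{j+1}$. Different wide links involve different gaps, so this step uses at most $\frac34$ of each $\delta_l$.

\emph{The top.} If link $0$ is narrow, the term $\frac18g_1^{-2}$ is still uncancelled, as is $\ell h_1^{-2}$ if link $1$ is wide. In this case $s_1=g_1/T$, so $\delta_1\ge g_1^{-2}$ for large $T$. The two terms then total at most $\frac3{16}\delta_1<\frac{13}{54}\delta_1$, and $\delta_1$ was not used in \eqref{tail}.

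\emph{The feet.} If link $n$ is wide, the terms $f_{n-2,n+1}$ and
\[
f_{n-1,n+1}\le\tfrac18g_n^{-2}=\delta_n+f_{n-1,n}
\]
remain, and $\delta_n$ has not been used.

Every pair has now been counted, and $1-\frac34-\frac{13}{54}=\frac1{108}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{neg}]
By continuity we may take the $w_j$ distinct. Replacing $(w,T)$ by $(w/b,Tb)$ divides all abscissae by $b$ and preserves the gaps. We apply Lemma \ref{fsum} to this configuration and integrate against $\nu$.

Since $\nu$ is not a point mass, $t\mapsto\int\sigma(t/b)\,\dd\nu(b)$ is positive and continuous on $[0,\infty]$. The integral of $\delta_l$ is therefore $\gtrsim g_l^{-2}$, and it absorbs the error terms once $T$ is fixed large enough. The smallest gap in the sum is $Tw_*$, so the sum is at most $-2\kappa_0w_*^{-2}$ with $\kappa_0>0$ independent of $n$. The two additional pairs have $|X|\ge(n-1)w_*$ and $|Y|\ge w_*$. By \eqref{Wup} they contribute $O(w_*^{-2}n^{-2}\log n)$.
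\end{proof}

\section{Existence theory}\label{sec:exist}

Let $N=n+2$ be large and put $\lambda=\ee^{N^4}$. No constant in this section depends on $N$. We construct a set $\Sigma$ on which $\T_0$ exceeds $N\tau$, and then a family of arches which links with it.

Cut the plane along the lines $X=(j+\frac12)\lambda$, $1\le j<N$, into regions $\Pi_1,\dots,\Pi_N$. Fix a small $\eta\in(0,\tau)$, take $R$ and $\eta_1$ from Corollary \ref{ground}, and set
\[
\chi_j(z)=\big(\mu_\zeta(\Pi_j\cap B_R(z))-4\tau+\eta\big)_+ .
\]
Let $\mathcal U\subset H^1$ be the open set on which $\mu_\zeta(\Pi_j)<5\tau$ and $\chi_j\not\equiv0$ for all $j$. There the support of $\chi_j$ has diameter at most $2R$, and the barycentre
\[
z_j=(X_j,Y_j)=\int z\chi_j\,\dd z\Big/\int\chi_j\,\dd z
\]
depends continuously on $\zeta$ (such barycentres are used in \cite{BW}). Define $\Gamma:\mathcal U\to\R^{2N+1}$ by
\[
\Gamma(\zeta)=\Big(\big(\mu_\zeta(\Pi_j)-4\tau\big)_j,\ (X_j-j\lambda)_j,\ Y_N-Y_1\Big),\qquad\Sigma=\Gamma^{-1}(0).
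\]

\begin{lemma}\label{lower}
If $\zeta\in\overline\Sigma$ and $\T_0(\zeta)\le N\tau+\frac14\eta_1$, then $\zeta\in\Sigma$ and $\T_0(\zeta)\ge N\tau+\lambda^{-2}$.
\end{lemma}

\begin{proof}
Passing to the limit from $\Sigma$, we have $\mu_\zeta(\Pi_j)=4\tau$, and there are points $z_j=(j\lambda,Y_j)$ with $Y_1=Y_N$ and $\mu_\zeta(B_{3R}(z_j))\ge4\tau-\eta$.

Put $r=\lambda^{1/4}$. For fixed $j$ and $k\ge1$ let $t(k)=\mu_\zeta(\Pi_j\setminus B_{kr}(z_j))\le\eta$. There is an integer $k=k_j\le r-1$ with
\[
t(k)-t(k+1)\le\tfrac18t(k)+\lambda^{-3},
\]
for otherwise $t(k)$ would decay geometrically while staying above $\lambda^{-3}$. Write $t_j=t(k_j)$. Let $\zeta_j$ be $\zeta$ multiplied by a cut-off function with values in $[0,1]$ and gradient $O(1/r)$, equal to $1$ on $B_{(k+1/2)r}(z_j)$ and supported in $B_{(k+1)r}(z_j)$. Then $\|\zeta_j\|^2\le4\tau-\frac34t_j+2\lambda^{-3}$, and \eqref{gn} gives
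\begin{equation}\label{dj}
d_j:=\tau-\Sq(\zeta_j)\ge\tfrac14t_j-C\lambda^{-3}.
\end{equation}

Write $\sum|\zeta_j|^2=\rho_1+\rho_2$, where $\rho_1$ is the restriction to $\bigcup B_{k_jr}(z_j)$, and let $\rho_3=|\zeta|^2-\rho_1-\rho_2$. The sets $\Pi_j\setminus B_{k_jr}(z_j)$ satisfy a uniform cone condition, so Sobolev's inequality yields
\[
|\rho_2|_{L^2}^2+|\rho_3|_{L^2}^2\lesssim\sum t_j^2\le\eta\sum t_j .
\]
The supports of $\rho_1$ and $\rho_3$ are at least $r/2$ apart, and $|W|_{L^2(|z|>r/2)}\lesssim r^{-1}$. Hence $|\langle L\rho_1,\rho_3\rangle|\lesssim Nr^{-1}\sum t_j$. These constants do not depend on $\eta$. If $\eta$ was fixed small enough, the terms in $\Sq(\zeta)$ which involve $\rho_3$ therefore total at most $\frac18\sum t_j$. Since $\|\zeta\|^2=4N\tau$, it follows from \eqref{dj} that
\begin{equation}\label{low}
\T_0(\zeta)-N\tau\ge\tfrac12\sum_jd_j-CN\lambda^{-3}+\sum_{i<j}I_{ij},
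\end{equation}
where $I_{ij}=\iint W(z-z')|\zeta_i(z)|^2|\zeta_j(z')|^2\,\dd z\,\dd z'$.

By \eqref{Wlow} we have $I_{ij}\ge-C(j-i)^{-2}\lambda^{-2}$, and these bounds sum to $-O(N\lambda^{-2})$. The hypothesis and \eqref{dj}, \eqref{low} thus force $d_j\le\eta_1$ for every $j$. Corollary \ref{ground} provides a ball of radius $R$ with $\mu_{\zeta_j}$-measure greater than $4\tau-\eta$. It must meet $B_{3R}(z_j)$, so $\zeta_j=\zeta$ on it. Hence $\zeta\in\mathcal U$, and $\zeta\in\Sigma$ by continuity of $\Gamma$.

Also $|\zeta_j|_{L^2}\gtrsim1$, because $\Sq(\zeta_j)\lesssim|\zeta_j|_{L^2}^2\|\zeta_j\|^2$ and we may assume that $\eta_1<\tau/2$. In $I_{1N}$ the argument of $W$ satisfies $\lambda\le|X|\le N\lambda$ and $|Y|\le2\lambda^{1/2}$, so \eqref{Wlow} gives
\[
I_{1N}\gtrsim(N\lambda)^{-2}\log\lambda=N^2\lambda^{-2}.
\]
This dominates all negative terms in \eqref{low}.
\end{proof}

Next let
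\[
\Omega=[\tfrac12,\tfrac32]^N\times[\ee^N,\lambda^2]^{N-1}\times[-1,1].
\]
For $(\alpha,w,q)\in\Omega$ take the arch \eqref{arch} with $T$ as in Proposition \ref{neg}. Raise the foot $p_{n+1}$ by $qw_*/N^2$ and call the resulting points $p_i'$. Fix a smooth cut-off function $\psi$ supported in the unit disc and equal to $1$ near the origin. Put $\tilde Q=\psi(\cdot/\sqrt{w_*})Q$ and
\[
\Phi(\alpha,w,q)=\sum_{i=0}^{n+1}\alpha_i\tilde Q(\cdot-p_i').
\]
The map $\Phi:\Omega\to H^1$ is continuous, and the summands have disjoint supports.

\begin{lemma}\label{upper}
One has $\T_0\circ\Phi\le N\tau+\ee^{-N}$ on $\Omega$, and $\T_0\circ\Phi\le N\tau+\frac14\lambda^{-2}$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $I_{il}=\iint W(p_i'-p_l'+z-z')|\tilde Q(z)|^2|\tilde Q(z')|^2\,\dd z\,\dd z'$. The decay of $Q$ gives
\[
\T_0(\Phi)-N\tau=-\tau\sum_i(\alpha_i^2-1)^2+\sum_{i<l}\alpha_i^2\alpha_l^2I_{il}+O(Nw_*^{-3}).
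\]
The feet are at horizontal distance $s=\sum w_j\ge(N-1)w_*$. Since $\sup_Y\int|Q|^2\,\dd X<\infty$, estimate \eqref{Wup} gives $|I_{n,n+1}|\lesssim s^{-2}\log s$. All other pairs are vertically separated by at least $w_*/2$, so $|I_{il}|\lesssim w_*^{-2}$ and
\[
{\sum}'I_{il}=|\tilde Q|_{L^2}^4{\sum}'\,W(p_i-p_l)+O\big(N^2w_*^{-5/2}+N^{-1}w_*^{-2}\big).
\]
By Young's inequality, removing the factors $\alpha_i^2\alpha_l^2$ costs at most $\frac\tau2\sum(\alpha_i^2-1)^2+CN^4w_*^{-3}$. As $w_*\ge\ee^N$, Proposition \ref{neg} yields
\begin{equation}\label{up}
\T_0(\Phi)-N\tau\le-\frac\tau2\sum_i(\alpha_i^2-1)^2-\kappa_1w_*^{-2}+I_{n,n+1}
\end{equation}
with $\kappa_1>0$. This proves the first assertion. On $\partial\Omega$ there are four cases.
\begin{itemize}
\item If some $\alpha_i\in\{\frac12,\frac32\}$, the first term makes \eqref{up} negative.
\item If $q=\pm1$, then $I_{n,n+1}\lesssim s^{-2}\log(N^2s/w_*)\lesssim w_*^{-2}N^{-2}\log N$, so \eqref{up} is negative.
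\item If $w_*=\ee^N$, then $I_{n,n+1}\lesssim N^{-1}w_*^{-2}$, so \eqref{up} is negative.
\item If some $w_j=\lambda^2$, then $I_{n,n+1}\lesssim\lambda^{-4}\log\lambda$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{ps}
Let $N$ be large, and let $\F\in C^1(H^1,\R)$ satisfy $|\F-\T_0|\le\frac18\ee^{-2N^4}$. Then $\F$ has a Palais--Smale sequence at a level $e_N$ with
\[
\tfrac12\ee^{-2N^4}\le e_N-N\tau\le2\ee^{-N}.
\]
\end{theorem}

\begin{proof}
Suppose not. Then $|\dd\F|$ is bounded away from zero at these levels. A pseudo-gradient flow gives a homotopy $\Phi_t$, $0\le t\le1$, with $\Phi_0=\Phi$, along which $\F$ does not increase and for which $\F\circ\Phi_1\le N\tau+\frac34\lambda^{-2}$. Consider
\[
G_t(\alpha,w,q,X_0)=\Gamma\big(\Phi_t(\alpha,w,q)(\cdot-(X_0,0))\big)
\]
on the relatively open subset of $[0,1]\times\Omega\times\R$ where it is defined.

By Lemmata \ref{lower} and \ref{upper}, its zero set is closed in $[0,1]\times\Omega\times\R$ and contains no point with $t=1$ or $(\alpha,w,q)\in\partial\Omega$. It is also bounded in $X_0$, because the homotopy has compact image in $H^1$. The generalised homotopy invariance of the Brouwer degree gives $\deg G_0=\deg G_1=0$.

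We now compute $\deg G_0$ directly. In place of $(w,X_0)$ we use as coordinates the abscissae $X_1'<\dots<X_N'$ of the translated points $p_i'$, and we relabel the $\alpha_i$ in the same order. At a zero of $G_0$ each barycentre $z_j$ is within $O(1)$ of one of these points. Thus $X_j'=j\lambda+O(1)$, and hence $\alpha_j=1+o(1)$. All zeros therefore lie in the box
\[
|\alpha_j-1|\le\eta_2,\qquad|X_j'-j\lambda|\le\lambda/4,\qquad|q|\le1 .
\]
If $\eta_2$ is a small constant, $G_0$ is defined on the whole box, by Corollary \ref{ground} applied to $Q$. Its components there are
\[
4\tau(\alpha_j^2-1)+o(1),\qquad X_j'-j\lambda+O(1),\qquad\pm qw_*/N^2+O(1).
\]
Each has opposite signs on the corresponding opposite faces. Hence $\deg G_0=\pm1$, a contradiction.
\end{proof}

\section{Multiplicity}\label{sec:mult}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $J$. Choose $N_1$ large depending on $J$, and put $N_{i+1}=N_i^5$ for $1\le i\le J$. Set
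\[
N_*=N_{J+1},\qquad d=\ee^{-3N_*^4},\qquad M^2=16(N_*\tau+2).
\]
Let $\eps\ge0$ be sufficiently small, with the convention $\Sq_0=\Sq$. Let $\mathcal C$ be the set of values of $\Sq$ at nonzero critical points of $\T_\eps$ with $\|\zeta\|\le M/2$. Such a point satisfies $4\Sq(\zeta)=(1+O(\eps^{1/10}))\|\zeta\|^2$, so $\mathcal C\subset[\tau/2,\infty)$ by \eqref{gn}. We claim that $\mathcal C$ contains $J$ numbers at mutual distance at least $d$.

Let $\F=\T_0+\chi(\|\zeta\|)(\Sq-\Sq_\eps)$, where $\chi$ is smooth, equals $1$ on $[0,M/2]$ and is supported in $[0,M)$. By Proposition \ref{red}(i), Theorem \ref{ps} applies with $N=N_1,\dots,N_{J+1}$. Let $\{\zeta_l\}$ be one of the resulting sequences. The identities
\[
\tfrac14\|\zeta\|^2=\T_0(\zeta)-\tfrac14\dd\T_0[\zeta](\zeta),\qquad
\Sq(\zeta)=\T_0(\zeta)-\tfrac12\dd\T_0[\zeta](\zeta)
\]
show that eventually $\|\zeta_l\|<M/2$, so that $\F=\T_\eps$ near $\zeta_l$, and that $\Sq(\zeta_l)=e_N+O(\eps^{1/10})+o(1)$. By Proposition \ref{red}(ii), each profile in Lemma \ref{profile} is a unimodular multiple of a critical point of $\T_\eps$. Up to an error $O(\eps^{1/10})$, the level $e_N$ is therefore a sum of at most $3N$ elements of $\mathcal C$.

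Suppose that the claim is false. Then there are $t_1,\dots,t_{J-1}$ such that every element of $\mathcal C$ is within $d$ of one of them. Put $t=(\tau,t_1,\dots,t_{J-1})$. For $1\le i\le J+1$ we obtain $k_i\in\mathbb Z^J$, with entries bounded by $3N_*$, such that
\[
|k_i\cdot t-(e_{N_i}-N_i\tau)|\le3N_*d+O(\eps^{1/10}).
\]
Hence
\[
\tfrac14\ee^{-2N_i^4}\le k_i\cdot t\le3\ee^{-N_i}.
\]
These $J+1$ vectors are linearly dependent. By Cramer's rule $\sum a_ik_i=0$ for integers $a_i$, not all zero, with $|a_i|\le J!\,(3N_*)^J$. Let $i$ be the first index with $a_i\ne0$. Since $N_*\le N_i^{5^J}$,
\[
\tfrac14\ee^{-2N_i^4}\le k_i\cdot t\le\sum_{l>i}|a_l|\,k_l\cdot t\le3J\,J!\,\big(3N_i^{5^J}\big)^J\ee^{-N_i^5}.
\]
This is impossible when $N_1$ is large, and the claim follows.

For $\eps=0$ we have $\T_0=\Sq$ at critical points. As $J$ is arbitrary, this proves (i). For $\eps>0$ the claim and Proposition \ref{red}(iii) give (ii) and \eqref{asym}. The rest of (iii) follows from Proposition \ref{red}(i), since $\T_0=\Sq+O(\eps^{1/10})$ at the critical points in question.
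\end{proof}

\end{document}
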